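\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\oM}{\overline{\mathcal{M}}}
\newcommand{\oE}{\overline{\mathcal{E}}}
\newcommand{\oB}{\overline{\mathcal{B}}}
\newcommand{\oF}{\overline{\mathcal{F}}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Cb}{\mathbb{C}}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\tr}{tr}

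\begin{document}
\title{Sharp Ranges for Operads of Embedded and Framed Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that $k$-log-canonically embedded curves form a modular operad if and only if $k\ge 3$, and a stable cyclic operad for all $k\ge1$. We also answer a question of Kondo, Siegel and Wolfson on framed curves. For $k\ge2$, unordered frames give a stable cyclic operad, ordered frames fail already in genus $0$, and a modular operad of framed curves exists if and only if $k$ is even and at least $4$.
\end{abstract}

\maketitle

\section{Introduction}

\begin{definition}[cf. \cite{KSW}]
Let $k\ge1$, and let $(\pi\colon C\to S,\{\sigma_i\}_{i=1}^n)$ be a stable marked curve. Put
\[
L_C:=\omega_{C/S}\Big(\sum_i\sigma_i\Big)^{\otimes k},\qquad V_C:=(\pi_*L_C)^\vee,
\]
and write $\Pb(V_C)$ for the bundle of lines in $V_C$. A \emph{$k$-log-canonical embedding} of $C$ is an embedding $\eta\colon C\to\Pb(V_C)$ by the complete linear system of $L_C$. We write $\oE^k_{g,n}$ for the moduli stack of pairs $(C,\eta)$ of genus $g$.
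\end{definition}

Gluing marked points makes the stacks $\oM_{g,n}$ into a modular operad $\oM$ \cite{GK}. Given stacks over the $\oM_{g,n}$, we call an operad structure on them \emph{compatible} if the maps to $\oM$ form a map of operads. Kondo, Siegel and Wolfson \cite{KSW} used projection from a point of a secant line to define gluing maps
\begin{align}
\oE^k_{g_1,n_1+1}\times\oE^k_{g_2,n_2+1}&\to\oE^k_{g_1+g_2,n_1+n_2},\label{two}\\
\oE^k_{g,n+2}&\to\oE^k_{g+1,n}.\label{one}
\end{align}
Their main theorem gives a compatible modular operad for $k\ge5$, a stable cyclic operad for $k\ge2$, and a cyclic operad of rational curves for $k\ge1$. Our first result determines what happens for every $k$. By a \emph{small tail} of a stable marked curve we mean an irreducible component which meets the rest of the curve in exactly one point, and which either has arithmetic genus $1$ and no marked point, or has arithmetic genus $0$ and two marked points.

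\begin{theorem}\label{thm:main}\mbox{}
\begin{enumerate}
\item For every $k\ge1$, the maps \eqref{two} exist and make $\{\oE^k_{g,n}\}$ a compatible stable cyclic operad in DM-stacks.
\item For every $k\ge3$, the maps \eqref{one} exist and extend this structure to a compatible modular operad. For $k\le2$, the collection $\{\oE^k_{g,n}\}$ has no compatible modular operad structure.
\item For $k=2$, there is a largest collection of substacks of the $\oE^2_{g,n}$ carrying a compatible modular operad structure. It consists of the curves with $2g-2+n\ge3$ and no small tail. For $k=1$, every such collection is empty for $n\ge1$.
\end{enumerate}
\end{theorem}

The ambient space $\Pb(V_C)$ varies with the curve, and one would prefer operads of curves in a fixed projective space. For $k\ge 2$, the rank of $V_C$ is
\[
N=(2k-1)(g-1)+kn.
\]
A \emph{frame} of $C$ is a collection of $N+1$ points of $\Pb(V_C)$ in general position which includes the marked points. An ordering of the frame identifies $\Pb(V_C)$ with $\Pb^{N-1}$. When $g=0$ and $k=1$, the marked points are themselves a frame, and this underlies Kapranov's realization of $\oM_{0,n}$ in a Hilbert scheme \cite{Kap}. Whether framed curves can be glued equivariantly for $k>1$ is left open in \cite[Remark 4.4]{KSW}, even in genus $0$.

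We consider two kinds of coordinates. Let $\oF^k_{g,n}$ be the stack of embedded curves with an \emph{unordered} frame. Next, the residues at the marked points are independent vectors $r_1,\dots,r_n\in V_C$. Let $\oB^k_{g,n}$ be the stack of embedded curves with $N-n$ further vectors completing these to a basis, taken up to order and, if $k$ is odd, up to signs. For $n\ge1$, this is the quotient of a locally closed subscheme of the Hilbert scheme of marked curves in $\Pb^{N-1}$ by a finite group scheme of (signed) permutation matrices. Precise definitions are in Section \ref{sec:moduli}.

Finally, a \emph{modular operad of framed curves} is a modular operad $\Pc$ in stacks, with $\Pc_{0,3}(\Cb)\neq\emptyset$, together with $S_n$-equivariant maps $\Pc_{g,n}\to\oF^k_{g,n}$ whose composites to $\oM_{g,n}$ form a map of modular operads.

\begin{theorem}\label{thm:framed}
Let $k\ge2$.
\begin{enumerate}
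\item The $\oB^k_{g,n}$ form a compatible stable cyclic operad in smooth DM-stacks. It extends to a compatible modular operad if and only if $k\ge3$.
\item The $\oF^k_{g,n}$ form a compatible stable cyclic operad in smooth DM-stacks. Its genus $0$ part is a cyclic operad in smooth quasi-projective schemes.
\item A modular operad of framed curves exists if and only if $k$ is even and $k\ge4$. In that case $\oB^k$ is one, and it surjects onto $\oM$.
\end{enumerate}
\end{theorem}

All of these operads are defined over $\Zb$. Our last result rules out the natural ways of strengthening Theorem \ref{thm:framed}. Write $H^k_{g,n}$ for the Hilbert scheme of stable marked curves embedded in $\Pb^{N-1}$ by the complete linear system of $L_C$.

\begin{theorem}\label{thm:nogo}
Let $k\ge2$.
\begin{enumerate}
\item The full collection $\{\oF^k_{g,n}\}$ has no compatible modular operad structure.
\item Choose any homomorphisms $\rho_n\colon S_n\to\PGL_{k(n-2)+1}(\Cb)$, and let $S_n$ act on $H^k_{0,n}(\Cb)$ by relabelling the marked points and applying $\rho_n$. Then no collection of invariant subsets $X_n\subset H^k_{0,n}(\Cb)$ with $X_3\ne\emptyset$ has a compatible cyclic operad structure.
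\item No modular operad $\Pc$ in complex schemes of finite type has a map to the operad of stacks $\oM_{\Cb}$ which is dominant for $(g,n)=(1,1)$.
\end{enumerate}
\end{theorem}

Since $S_{N+1}\subset\PGL_N$, part (2) covers ordered frames, with any rule by which $S_n$ permutes the $N+1$ labels.

Gluing by projection, and the exact sequence behind it, are due to \cite{KSW}. The bound $k\ge5$ arises there from excluding all trisecant lines and quadrisecant planes of the curve before gluing. We test very ampleness after gluing. The passage from $5$ to $3$ then needs only the classical theorem of Deligne--Mumford and Knudsen \cite{DM,Kn}, and the cases $k\le2$ follow from the embedding theorem of Catanese, Franciosi, Hulek and Reid \cite{CFHR}. Our rules for joining two bases and two frames are the parallel connection and the $2$-sum of matroid theory \cite[\S7.1]{Ox}; Denham and Suciu \cite[\S7]{DS} treat the former as an operad. The obstructions for frames come from the characters of finite groups acting on $V_C$.

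\section{Preliminaries on Log-Canonical Bundles}

We use the notation $L_C$ and $V_C$ for disjoint unions of stable marked curves as well. The residue along $\sigma_i$ trivializes $\sigma_i^*L_C$, so evaluation at $\sigma_i$ is a section $r_i$ of $V_C$. We call it the \emph{residue vector}. An isomorphism of curves taking $\sigma_i$ to $\sigma_j$ takes $r_i$ to $r_j$.

\begin{lemma}\label{lem:H1}
Let $C\to S$ be a stable marked curve with $(k,n)\ne(1,0)$. Then $R^1\pi_*L_C=0$, and $\pi_*L_C$ is locally free of rank $N$ and commutes with base change. If $k\ge2$, then $r_1,\dots,r_n$ are linearly independent in every fiber.
\end{lemma}
\begin{proof}
Work on a geometric fiber, and put $\Sigma=\sum\sigma_i$. The space $H^1(L_C)$ is dual to $H^0(\omega_C(\Sigma)^{\otimes(1-k)}(-\Sigma))$. For $k\ge2$ this vanishes because the degree is negative on every component. For $k=1$ it vanishes because $C$ is connected and $\Sigma\neq0$. Riemann--Roch and base change give the first claim. For $k\ge2$, the same degree argument gives $H^1(L_C(-\Sigma))=0$, so $H^0(L_C)\to H^0(L_C|_\Sigma)$ is onto.
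\end{proof}

In the omitted case $\pi_*L_C$ is the Hodge bundle, which is also locally free and commutes with base change. Thus the curves on which $L_C$ is very ample form an open substack
\[
\Uc^k_{g,n}\subset\oM_{g,n}.
\]
Over it, evaluation of sections defines the \emph{tautological embedding} $\iota_C\colon C\to\Pb(V_C)$, and $\iota_C\sigma_i=[r_i]$.

Let $C$ be a stable marked curve over an algebraically closed field, and let $B$ be a subcurve, i.e.\ a non-empty union of components. Let $D_B$ be the divisor on $B$ formed by its marked points and the points where it meets the rest of $C$. Then $\omega_C(\Sigma)|_B=\omega_B(D_B)$. With $p_a(B)=1-\chi(\Oc_B)$, put
\[
e_B:=\deg D_B,\qquad d_B:=2p_a(B)-2+e_B,\qquad w(B):=(k-1)d_B+e_B.
\]
Stability gives $d_B\ge1$, and $d_B\equiv e_B \pmod 2$. A small tail is precisely a component with $d_B=1$ which meets the rest of $C$ in one point.

\begin{proposition}\label{prop:va}
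Suppose $(k,n)\neq(1,0)$. Then $L_C$ is very ample if and only if $w(B)\ge3$ for every connected subcurve $B\subseteq C$. Explicitly:
\begin{enumerate}
\item for $k\ge3$, it is always very ample;
\item for $k=2$, it is very ample if and only if no connected $B$ has $(p_a(B),e_B)$ equal to $(1,1)$ or $(2,0)$;
\item for $k=1$, it is very ample if and only if $e_B\ge3$ for all connected $B$.
\end{enumerate}
\end{proposition}

Part (1) is the theorem of \cite{DM,Kn} mentioned above. For unmarked curves (2) is also well known; compare \cite{HH}.

\begin{proof}
By \cite[Theorem 1.1]{CFHR}, a line bundle on a reduced projective curve is very ample if its degree on every subcurve $B$ is at least $2p_a(B)+1$. We have
\[
\deg L_C|_B-(2p_a(B)-2)=kd_B-(d_B-e_B)=w(B),
\]
and $w$ is additive over connected components. So the condition is sufficient.

Now suppose $B$ is connected and $w(B)\le2$. Either $e_B\ge1$ or $d_B\ge2$, so $k\le2$. If $k=2$, then $(p_a(B),e_B)$ is $(1,1)$ or $(2,0)$. In the first case $h^0(L_C|_B)=2$, and $B$ does not embed in $\Pb^1$. In the second, $L_C|_B$ has degree $4$ and $h^0=3$, while a plane quartic has arithmetic genus $3$. If $k=1$, then $e_B\in\{1,2\}$, because $C$ is connected and $n\geq 1$. By the residue theorem, $\omega_B(D_B)$ has a base point if $e_B=1$, and does not separate the points of $D_B$ if $e_B=2$. In each case $L_C|_B$ is not very ample, so neither is $L_C$.
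\end{proof}

Taking $B=C$, we find
\begin{equation}\label{empty}
\Uc^2_{1,1}=\Uc^2_{2,0}=\emptyset,\qquad \Uc^1_{g,1}=\Uc^1_{g,2}=\emptyset.
\end{equation}

\begin{corollary}\label{cor:wedge}
Let $C'$ be obtained by gluing a marked point of $C_1$ to a marked point of $C_2$. For every $k\ge1$, if $L_{C_1}$ and $L_{C_2}$ are very ample, then so is $L_{C'}$.
\end{corollary}
\begin{proof}
If $k=1$, then $C'$ has a marked point by \eqref{empty}, so Proposition \ref{prop:va} applies to $C'$ in all cases. A connected subcurve contained in $C_1$ or $C_2$ has the same value of $w$ before and after gluing. Any other is a union of connected subcurves $B_1\subseteq C_1$ and $B_2\subseteq C_2$, and has $w=w(B_1)+w(B_2)-2\ge4$.
\end{proof}

\section{Gluing by Projection}\label{sec:glue}

In this section $C\to S$ is either a stable curve with two chosen marked points $\sigma_i,\sigma_j$, or a disjoint union $C_1\sqcup C_2$ of stable marked curves with $\sigma_i$ on $C_1$ and $\sigma_j$ on $C_2$. Let $\nu\colon C\to C'$ be the map which glues $\sigma_i$ to $\sigma_j$, and put
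\[
\gamma_{ij}:=r_i-(-1)^kr_j\in V_C.
\]
We begin by making the center of projection in \cite[Lemma 3.4]{KSW} explicit. The sign is the source of the parity condition in Theorem \ref{thm:framed}.

\begin{lemma}\label{lem:ses}
Suppose that $k\ge2$, or that $C'$ has a marked point. Then the transpose $p$ of $\nu^*$ fits into an exact sequence of vector bundles
\[
0\to\Oc_S\xrightarrow{\ \gamma_{ij}\ }V_C\xrightarrow{\ p\ }V_{C'}\to0,
\]
which commutes with base change.
\end{lemma}
\begin{proof}
We have $\nu^*L_{C'}=L_C$. A local generator of $\omega_{C'/S}$ at the new node $\sigma$ pulls back to a form with opposite residues at $\sigma_i$ and $\sigma_j$. Taking its $k$-th power, we obtain the exact sequence
\[
0\to L_{C'}\to\nu_*L_C\xrightarrow{\ r_i-(-1)^kr_j\ }\sigma_*\Oc_S\to0.
\]
By Lemma \ref{lem:H1}, its direct image on $S$ is an exact sequence of vector bundles which commutes with base change. Now dualize.
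\end{proof}

When several disjoint pairs are glued in turn, the composite of the maps $p$ is the transpose of pullback along the total gluing map. It is therefore independent of the order of gluing.

An embedding of $C$ by the complete linear system has the form $\eta=A\circ\iota_C$, with $A$ a projective automorphism of $\Pb(V_C)$. Given embeddings of $C_1$ and $C_2$, we take $A=A_1\oplus A_2$ for linear lifts $A_1,A_2$, chosen locally on $S$.

\begin{theorem}[Gluing]\label{thm:glue}
Let $\eta=A\circ\iota_C$ be a $k$-log-canonical embedding, and suppose that $L_{C'}$ is very ample on fibers. This holds automatically if $k\ge3$ or if $C=C_1\sqcup C_2$. Then:
\begin{enumerate}
\item the section $A[\gamma_{ij}]$ lies on the line through $\eta\sigma_i$ and $\eta\sigma_j$, and is disjoint from $\eta(C)$;
\item the projection $p\circ A^{-1}$ from this section induces the embedding $\iota_{C'}$ of $C'$.
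\end{enumerate}
\end{theorem}
\begin{proof}
The automatic cases are Proposition \ref{prop:va}(1) and Corollary \ref{cor:wedge}. If $k=1$, then $C'$ has a marked point by \eqref{empty}, so Lemma \ref{lem:ses} always applies. We may assume $A=1$. The point $[\gamma_{ij}]$ lies on the line through $[r_i]$ and $[r_j]$. A point of $C$ mapping to it would be a common zero of all sections of $L_{C'}$, and there is none. Finally, $p\circ\iota_C$ and $\iota_{C'}\circ\nu$ are both defined by the surjection $\pi^*V_{C'}^\vee\to L_C$, so they are equal.
\end{proof}

\begin{remark}
As in \cite{KSW}, the target of the projection is identified with $\Pb(V_{C'})$ by restricting the linear system, so the glued embedding does not retain $A$. One might hope instead to retain the automorphism of $\Pb(V_{C'})$ induced by $A$ whenever $A$ fixes $[\gamma_{ij}]$. For $N=\dim V_C\ge3$, this rule has no continuous extension to $\PGL_N(\Cb)$. An extension would factor the covering $\SL_{N-1}(\Cb)\to\PGL_{N-1}(\Cb)$ through $\PGL_N(\Cb)$, whereas $\pi_{2N-2}\SL_{N-1}(\Cb)=\Zb/(N-1)!$ and $\pi_{2N-2}\PGL_N(\Cb)=0$ \cite{Bott}. The gluing maps of the next section do carry the chosen coordinates along.
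\end{remark}

\section{Moduli of Curves with Bases and Frames}\label{sec:moduli}

Writing $\eta=A\circ\iota_C$ identifies $\oE^k_{g,n}$ with the group scheme $\PGL(V_C)$ over $\Uc^k_{g,n}$ (cf.\ \cite[Remark 4.2]{KSW}). It is thus a smooth DM-stack for all $k\ge1$. We define the maps \eqref{two} for $k\ge1$, and \eqref{one} for $k\ge3$, by Theorem \ref{thm:glue}.

For the rest of this section, let $k\ge2$. The $\PGL_N$-torsor over $\Uc^k_{g,n}$ of isomorphisms $\Pb(V_C)\cong\Pb^{N-1}$ is the scheme $H^k_{g,n}$. By the standard construction \cite{DM,Kn}, it is locally closed in $\Hilb(\Pb^{N-1})\times(\Pb^{N-1})^n$.

\begin{definition}
Let $B^k_{g,n}$ parameterize curves $C$ in $\Uc^k_{g,n}$ together with a tuple $u=(u_1,\dots,u_{N-n})$ such that $(r_1,\dots,r_n,u_1,\dots,u_{N-n})$ is a basis of $V_C$. Put $W_m=S_m$ if $k$ is even, and $W_m=\mu_2^m\rtimes S_m$ if $k$ is odd. The group scheme $W_{N-n}$ permutes and rescales the entries of $u$, and we define
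\[
\oB^k_{g,n}:=[B^k_{g,n}/W_{N-n}].
\]
\end{definition}

By Lemma \ref{lem:H1}, $B^k_{g,n}$ is open in a vector bundle over $\Uc^k_{g,n}$ and meets every fiber. The finite flat group scheme $W_{N-n}$ acts freely on the fibers. Hence $\oB^k_{g,n}\to\Uc^k_{g,n}$ is representable, smooth and surjective, and $\oB^k_{g,n}$ is a smooth DM-stack over $\Zb$.

For $n\ge1$, $B^k_{g,n}$ is a reduction of the torsor $H^k_{g,n}$ to the closed subgroup which fixes pointwise the span of the first $n$ coordinate points. It is therefore a closed subscheme of $H^k_{g,n}$. For $n=0$, it is a $\mathbb{G}_m$-torsor over $H^k_{g,0}$.

\begin{lemma}[Gluing Bases]\label{lem:bases}
In the setting of Section \ref{sec:glue}, suppose that $u$ completes the residue vectors of $C$ to a basis of $V_C$. Then
\[
u':=(p(u),\,p(r_i))
\]
completes the residue vectors of $C'$ to a basis of $V_{C'}$. Modulo the groups $W_m$, the tuple $u'$ depends only on the class of $u$ and the unordered pair $\{i,j\}$.
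\end{lemma}
\begin{proof}
The residue vectors of $C'$ are the $p(r_l)$ with $l\ne i,j$. By Lemma \ref{lem:ses}, the only relation among the images of the basis of $V_C$ is $p(r_i)=(-1)^kp(r_j)$. Both claims follow.
\end{proof}

For $C=C_1\sqcup C_2$, we apply this to the concatenation of the two given tuples. In the coordinates of the basis, with $\{i,j\}=\{1,2\}$, the gluing is the linear projection
\[
[x_1:x_2:x_3:\cdots]\longmapsto[x_1+(-1)^kx_2:x_3:\cdots].
\]

\begin{definition}
Let $C$ be an $S$-point of $\Uc^k_{g,n}$. An \emph{unordered frame} of $C$ is a closed subscheme $Z\subset\Pb(V_C)$, finite \'etale of degree $N+1$ over $S$, which contains the sections $[r_i]$, and such that in each geometric fiber any $N$ points of $Z$ span. We write $\oF^k_{g,n}$ for the stack of pairs $(C,Z)$.
\end{definition}

The stack $\oF^k_{g,n}$ is the quotient of an open substack of the $(N+1-n)$-fold fiber power of $\Pb(V_C)$ by the fiberwise free action of $S_{N+1-n}$. It is therefore representable and smooth over $\Uc^k_{g,n}$, and it surjects onto $\Uc^k_{g,n}$ by Lemma \ref{lem:H1}. Since $\Uc^k_{0,n}=\oM_{0,n}$ is a smooth projective scheme, $\oF^k_{0,n}$ is a smooth quasi-projective scheme. On $\oE^k_{g,n}$, $\oB^k_{g,n}$ and $\oF^k_{g,n}$, the group $S_n$ always acts by relabelling the marked points.

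Suppose that $Z$ is a union of sections, given by lines $\ell_z\subset V_C$. General position says that $\bigoplus_z\ell_z\to V_C$ is onto, and that its kernel projects isomorphically to each $\ell_z$. Equivalently, the $\ell_z$ locally have generators $v_z$ which present $V_C$ with the single relation
\begin{equation}\label{relation}
\sum_{z\in Z}v_z=0.
\end{equation}
These generators are unique up to a common unit.

\begin{lemma}[Gluing Frames]\label{lem:frames}
Let $C=C_1\sqcup C_2$, and let $Z_1$ and $Z_2$ be unordered frames of $C_1$ and $C_2$. Then
\[
Z':=p\big((Z_1\setminus[r_i])\sqcup(Z_2\setminus[r_j])\big)
\]
is an unordered frame of $C'$.
\end{lemma}
\begin{proof}
The claim is \'etale local on $S$. Choose generators $v_z$ for $Z_1$ and $v'_z$ for $Z_2$ as in \eqref{relation}, scaled so that the generators at the two glued points are $r_i$ and $-(-1)^kr_j$. The remaining generators form a basis of $V_{C_1}\oplus V_{C_2}$, and their sum is $-\gamma_{ij}$. By Lemma \ref{lem:ses}, their images present $V_{C'}$ with the single relation that their sum vanishes. So $Z'$ is in general position, and it contains the marked points of $C'$.
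\end{proof}

\section{Operads of Embedded and Framed Curves}

\subsubsection*{Conventions on Operads}
We use the modular operads of \cite{GK}, without units, and allow any finite set of labels. Such an operad consists of objects $\Pc_{g,I}$, for $2g-2+|I|>0$, functorial in bijections of $I$, with operations gluing an unordered pair of labels. The two labels may belong to two factors or to one. The operations are equivariant for relabelling, and gluings along disjoint pairs commute. A stable cyclic operad has only the operations which join two factors, and its genus $0$ part is a cyclic operad. For stacks, the axioms hold up to coherent isomorphism, as they do for $\oM$.

Each of our stacks parameterizes curves with an extra structure, and its forgetful functor to $\oM_{g,n}$ is faithful. To obtain a compatible operad, it is therefore enough to give a rule for gluing the extra structures such that:
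\begin{enumerate}
\item[(a)] it commutes with base change, isomorphisms and relabelling, and is symmetric in the two glued points;
\item[(b)] gluing two disjoint pairs, in either order, gives the same structure on the glued curve.
\end{enumerate}
Indeed, the canonical isomorphisms expressing the axioms for $\oM$ then lift, and by faithfulness every identity among them lifts too.

\subsubsection*{Proof of Theorem \ref{thm:main}}
The glued embedding in Theorem \ref{thm:glue} is $\iota_{C'}$, so (a) and (b) hold wherever the gluing is defined. This proves (1), and (2) for $k\ge3$. For $k\le2$, the stack $\oE^k_{0,3}$ is non-empty, while $\oE^k_{1,1}$ is empty by \eqref{empty}. So there is no map $\oE^k_{0,3}\to\oE^k_{1,1}$, which completes (2).

For (3), let $\Tc_{g,n}\subset\oM_{g,n}$ be the locus of curves with no small tail if $2g-2+n\ge3$, and let it be empty otherwise. It is open, since curves with small tails form a union of boundary divisors. By Proposition \ref{prop:va}(2), $\Tc_{g,n}\subset\Uc^2_{g,n}$.

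A curve lies in $\Tc$ exactly when $d_C\ge3$ and every component $B$ with $d_B=1$ meets the other components in at least two points. Gluing preserves the set of components and the numbers $d_B$, and it cannot lower the number of points in which a component meets the others. So $\Tc$ is closed under both kinds of gluing. By Theorem \ref{thm:glue}, its preimage in $\oE^2$ is a compatible modular operad.

Conversely, suppose $C$ occurs in a compatible modular operad of substacks of $\oE^k$. Then $C$ and all of its iterated self-gluings lie in $\Uc^k$. Let $k=2$. If $d_C\le2$, one of these curves has type $(1,1)$ or $(2,0)$, contradicting \eqref{empty}. If $C$ has a small tail, then after gluing the marked points on the tail, if there are any, we have a subcurve with $(p_a,e)=(1,1)$. This contradicts Proposition \ref{prop:va}(2). Hence $C$ lies in $\Tc$. If $k=1$ and $n\ge1$, we can glue until one or two marked points remain, again contradicting \eqref{empty}. \qed

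\subsubsection*{Proof of Theorem \ref{thm:framed}}
Lemma \ref{lem:bases} gives a gluing rule for $\oB^k$ satisfying (a). The glued curve lies in $\Uc^k$ when two curves are joined, and for all gluings when $k\ge3$. After two gluings, in either order, the tuple consists of the images of the original tuples and of one residue vector from each glued pair. The two results differ only by order and, for odd $k$, by signs. This proves (b). Since $\oB^2_{0,3}\neq\emptyset=\oB^2_{1,1}$, we obtain (1).

Lemma \ref{lem:frames} gives a rule for joining two framed curves, and its formula satisfies (a). When three curves are joined along two pairs, in either order, the resulting frame is the image of the three frames with the four glued points removed. This proves (b), and hence (2).

For even $k$, an unordered basis $\{v_1,\dots,v_N\}$ containing the residue vectors determines the frame
\[
\{[v_1],\dots,[v_N],[v_1+\dots+v_N]\}.
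\]
This defines equivariant maps $\oB^k_{g,n}\to\oF^k_{g,n}$ over $\oM_{g,n}$. So for even $k\ge4$, $\oB^k$ is a modular operad of framed curves, and it surjects onto $\Uc^k=\oM$. For $k=2$ there is no such operad, since $\oF^2_{1,1}$ is empty. Odd $k$ is excluded by Proposition \ref{prop:odd} below. \qed

\section{Obstructions from Symmetric Curves}

We now work over $\Cb$. An operad in stacks induces an operad in sets, by taking isomorphism classes of complex points. Our first three obstructions use only this operad in sets.

We will use the following consequence of the axioms. Glue some elements of an operad in sets along a graph. Suppose that an automorphism of the graph, which may permute the legs, preserves the decoration of the vertices by these elements. Then the glued element is fixed by the induced permutation of the legs.

\begin{lemma}\label{lem:trace}
Let $k\ge2$, and let $C'$ be obtained from a disjoint union $C$ of stable marked curves by gluing disjoint pairs of marked points. Let $h$ be an automorphism of $C$ which permutes the marked points without fixing any, and which permutes the glued pairs. If $h$ preserves exactly $e$ of these pairs, then
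\[
\tr(h\mid V_{C'})=\tr(h\mid V_C)+(-1)^ke.
\]
\end{lemma}
\begin{proof}
By Lemmas \ref{lem:H1} and \ref{lem:ses}, the kernel of $V_C\to V_{C'}$ has a basis consisting of one vector $\gamma_{ij}$ for each pair, and $h$ permutes these up to sign. If $h$ preserves $\{i,j\}$, then it exchanges $i$ and $j$, and it sends $\gamma_{ij}$ to $\gamma_{ji}=-(-1)^k\gamma_{ij}$.
\end{proof}

\begin{lemma}\label{lem:noframe}
Let $a$ and $b$ be linear involutions of a complex vector space $V$ with
\[
\tr(a)=\tr(b)\in\{2,-2\},\qquad\tr(ab)=-2.
\]
Then no set of $\dim V+1$ points of $\Pb(V)$ in general position is preserved by both $a$ and $b$.
\end{lemma}
\begin{proof}
Let $Z$ be such a set, with vectors $v_z$ as in \eqref{relation}. By their uniqueness, there is a character $c$ of the group $\langle a,b\rangle$ with $hv_z=c(h)v_{hz}$. Hence
\[
\tr(h)=c(h)\,(|Z^h|-1).
\]
We have $c(a),c(b)\in\{\pm1\}$ and $|Z^h|-1\ge-1$. So $c(a)$ and $c(b)$ both equal the sign of the common trace of $a$ and $b$. Then $c(ab)=1$ and $\tr(ab)\ge-1$, a contradiction.
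\end{proof}

\begin{proposition}\label{prop:odd}
For odd $k\ge3$, there is no modular operad of framed curves.
\end{proposition}
\begin{proof}
Suppose $\Pc$ is one, and let $G=\{1,a,b,ab\}$ be the Klein four-group. Gluing two points of $\Pc_{0,3}$ gives a point $y$ of $\Pc_{0,4}$. Label its marked points by $G$, with $1,a$ on one component and $b,ab$ on the other. Take one copy of $y$ for each $x\in G$, so that the marked points are labelled by $(x,s)\in G\times G$. Glue $(x,s)$ to $(xs,s)$ for all $s\ne1$. We obtain a point $z$ of $\Pc_{3,4}$, with underlying curve $C'$ and frame $Z'$.

The group $G$ permutes the copies by translation and preserves the pairing. So it acts on $C'$, and the class of $z$ is fixed by the induced permutations of the labels $(x,1)$. Thus, for each $h\in G$, some automorphism of $C'$ preserves $Z'$ and permutes the marked points as $h$ does.

We claim that this automorphism is $h$. Indeed, consider an automorphism fixing the marked points. It preserves the four marked components. It preserves the other four too, since each is the only unmarked neighbor of a marked one. The dual graph has no loops or multiple edges, so every node is fixed. Each component is a $\Pb^1$ with three fixed points, so the automorphism is trivial. Hence $G$ preserves $Z'$.

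Each $h\ne1$ permutes the four copies freely, so it has trace $0$ before gluing. It preserves exactly two glued pairs, those with $s=h$. By Lemma \ref{lem:trace}, all of $a$, $b$ and $ab$ have trace $-2$ on $V_{C'}$. This contradicts Lemma \ref{lem:noframe}.
\end{proof}

\subsubsection*{Proof of Theorem \ref{thm:nogo}(1)}
We construct a symmetric framed curve which has no symmetric frame after gluing. Let $m$ be the smallest power of $2$ not dividing $k$. Then $m$ is even, and $\zeta^k=-1$ for every primitive $m$-th root of unity $\zeta$. Let
\[
G=\langle a,b\mid a^2=b^2=(ab)^m=1\rangle,\qquad t=ab,
\]
and let $\chi$ be the character with $\chi(a)=1$ and $\chi(b)=-1$.

\smallskip\noindent\emph{1. The curve.}
The fundamental group of a twice punctured curve of genus $2$ has generators $\alpha_1,\beta_1,\alpha_2,\beta_2,\delta_1,\delta_2$, with the relation $[\alpha_1,\beta_1][\alpha_2,\beta_2]\delta_1\delta_2=1$. Send them to $a,1,b,1,t,t^{-1}$. Riemann's existence theorem gives a smooth connected $G$-cover $C$, of genus $g\ge2$. Exactly four points of $C$ have non-trivial stabilizer, and that stabilizer is $\langle t\rangle$.

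Mark three distinct free orbits, labelled equivariantly by $G\times\{1,a,b\}$. Choose the point labelled $(1,1)$ to have trivial stabilizer in the finite group $\Aut(C)$.

\smallskip\noindent\emph{2. An invariant frame.}
Let $h\ne1$. Its fixed points are unmarked and $H^1(L_C)=0$. The holomorphic Lefschetz formula \cite{AB} therefore reads
\[
\tr(h^*\mid H^0(L_C))=\sum_{hx=x}\frac{\lambda_x^k}{1-\lambda_x},
\]
where $\lambda_x$ is the eigenvalue of $h^*$ on the cotangent line at $x$. The sum is empty if $h\notin\langle t\rangle$. Suppose $h=t^l$. The element $a$ exchanges the two points over each branch point and conjugates $t$ to $t^{-1}$. So the eigenvalues at these two points are $\zeta^{l}$ and $\zeta^{-l}$, for a primitive $m$-th root $\zeta$. Together they contribute
\[
(-1)^l\Big(\frac1{1-\zeta^l}+\frac1{1-\zeta^{-l}}\Big)=(-1)^l.
\]
The traces are real, so they are also the traces on $V_C$:
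\begin{equation}\label{char}
\tr(h\mid V_C)=\begin{cases}2\chi(h)&h\in\langle t\rangle\setminus\{1\},\\ 0&h\notin\langle t\rangle.\end{cases}
\end{equation}
A virtual character supported at the identity is an integer multiple of the regular character. Hence
\[
\chi\otimes V_C\cong\Cb[G/\langle t\rangle]\oplus\Cb[G]^{\oplus q},
\]
where $2mq=N-2=(2k-1)(g-1)+6mk-2$, so that $q\ge3$. The vectors $\chi(x)r_{(x,s)}$ form a permutation basis of a subrepresentation $\Cb[G]^{\oplus3}$ of $\chi\otimes V_C$. An invariant complement is isomorphic to $\Cb[G/\langle t\rangle]\oplus\Cb[G]^{\oplus(q-3)}$, so it has a permutation basis too. The lines spanned by all these basis vectors, and by their sum, form a $G$-invariant frame $Z$ of $C$.

\smallskip\noindent\emph{3. Gluing.}
Suppose $\oF^k$ has a compatible modular operad structure. Starting from $(C,Z)$, glue $(x,s)$ to $(xs,s)$ for $s\in\{a,b\}$, and call the result $(C',Z')$. The group $G$ fixes the class of $(C,Z)$ and preserves the pairing, so it fixes the class of $(C',Z')$. An automorphism of $C'$ fixing the marked points lifts to $C$ and fixes the point $(1,1)$, so it is trivial. As in Proposition \ref{prop:odd}, it follows that the natural action of $G$ on $C'$ preserves $Z'$.

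An element $h\neq1$ preserves the pair containing $(x,s)$ if and only if $x^{-1}hx=s$. The elements $a$, $b$ and $t$ are pairwise non-conjugate, and the centralizers of $a$ and $b$ have order $4$. So $a$ and $b$ each preserve two pairs, and $t$ preserves none. By \eqref{char} and Lemma \ref{lem:trace}, the traces of $a$, $b$ and $ab$ on $V_{C'}$ are $2(-1)^k$, $2(-1)^k$ and $-2$. This contradicts Lemma \ref{lem:noframe}. \qed

\subsubsection*{Proof of Theorem \ref{thm:nogo}(2)}
Suppose the $X_n$ form a compatible cyclic operad. By gluing, $X_n\ne\emptyset$ for all $n\ge3$. Choose $n=2^s>2k$, and note that $N=k(n-2)+1$ is odd.

Glue two copies of an element of $X_{n/2+1}$ along the same marked point. The result is a curve $C'$ with an isomorphism $\varphi\colon\Pb(V_{C'})\to\Pb^{N-1}$. It is fixed by the fixed-point-free involution $\tau\in S_n$ which exchanges the labels of the two copies. Stable marked curves of genus $0$ have no non-trivial automorphisms, so the only automorphism of $C'$ inducing $\tau$ is the exchange $f$ of the two copies. Therefore $\rho_n(\tau)=\varphi f\varphi^{-1}$. By Lemma \ref{lem:trace}, $f$ has trace $\pm1$ on $V_{C'}$. As $N$ is odd, exactly one of the linear maps $\pm f$ has determinant $1$. Let $\theta\in\{\pm1\}$ be its trace.

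Let $E=(\Zb/2)^s\subset S_n$ act simply transitively on the labels. Every non-trivial element of $E$ is conjugate to $\tau$ in $S_n$. The kernel of $\SL_N(\Cb)\to\PGL_N(\Cb)$ has odd order, so by the Schur--Zassenhaus theorem $\rho_n|_E$ lifts to a representation $E\to\SL_N(\Cb)$. Each non-trivial element then acts by an involution of determinant $1$ which is conjugate to a scalar multiple of $f$. So it has trace $\theta$.

Every non-trivial character of $E$ thus occurs with multiplicity $(N-\theta)/n$. Since $N\equiv1-2k\pmod n$, we find that $n$ divides $2k$ or $2k-2$. Both numbers lie strictly between $0$ and $n$, a contradiction. \qed

\begin{remark}
For $k=1$ we have $2k-2=0$, and the obstruction vanishes. So Kapranov's case is the only one in which rational curves with ordered frames form a compatible cyclic operad.
\end{remark}

\subsubsection*{Proof of Theorem \ref{thm:nogo}(3)}
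Suppose $\Pc$ is such an operad. Choose an integral locally closed subscheme $T\subset\Pc_{1,1}$ over which the family $E\to T$ is smooth, with non-constant $j$-invariant. The gluing map $\mu\colon T\times T\to\Pc_{2,0}$ is a morphism of schemes, and it is invariant under the exchange of factors. So the pullback along $\mu$ of the curve over $\Pc_{2,0}$ has an involution which covers this exchange and is the identity over the diagonal.

This pullback is isomorphic over $T\times T$ to the glued family, whose total space has the two irreducible components $E\times T$ and $T\times E$. The involution fixes a point lying only on the first component, so it preserves that component. Hence $E_x\cong E_y$ for all $x,y\in T(\Cb)$, contradicting the choice of $T$. \qed

\end{document}
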